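\documentclass[11pt,fleqn,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\Sg}{\mathcal S}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\ww}{\mathbf w}
\newcommand{\BUC}{\mathrm{BUC}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ind}{\{1,\dots,m\}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A pathwise proof of the random Lax--Oleinik formula]
{A pathwise proof of the random Lax--Oleinik formula
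for Hamilton--Jacobi systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davini, Siconolfi and Zavidovique proved that the viscosity solution of a
weakly coupled system of convex Hamilton--Jacobi equations is the value of a
minimization problem over random curves, in which a Markov chain switches the
Lagrangian. We give a short, self--contained proof under the same hypotheses.
We add up the scalar Lax--Oleinik inequality between the jumps of the chain
and observe that the remainder has mean zero. The solution is never
differentiated, and uniformly continuous data are treated directly. The same
argument gives a nonanticipating minimizer for every such datum. This minimizer
is absolutely continuous uniformly in the sample path when the datum is
Lipschitz, and an example shows that this uniformity can fail otherwise.
\end{abstract}

\maketitle

\section*{Introduction}

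The purpose of this note is to give a short proof of the variational
representation, due to Davini, Siconolfi and Zavidovique \cite{DSZ}, of the
solutions of
\[
\partial_t u_i+H_i(x,D_xu_i)+(B\uu)_i=0
\qquad\text{in }(0,+\infty)\times\R^N,\quad i\in\ind.
\]
The Hamiltonians are convex and superlinear in the gradient variable, with no
smoothness assumed, and the matrix $-B$ generates a Markov chain $\om$ on the
set of indices.

For one equation, the Lax--Oleinik formula expresses the solution as a least
action, and weak KAM theory is built on it \cite{Fa}. For the system, the
Lagrangian in force at time $s$ is the one with index $\om(s)$. A curve may
react to the jumps of the chain but cannot foresee them. The theorem of
\cite{DSZ} says that the solution is the least expected action of such curves.

Existence and uniqueness for weakly coupled systems were studied by PDE methods
in \cite{EL,IK,CLL}. The link with random switching belongs to the control
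theory of piecewise deterministic processes \cite{Da}. It appears for the
present systems in \cite{CLLN} and in \cite{MT}, where a formula for two
equations is derived by dynamic programming. The path space setting comes from
\cite{MSTY}, and was applied to stationary systems there and in \cite{DZ}. Two
deterministic descriptions of the solution followed \cite{DSZ}. Jin, Wang and
Yan \cite{JWY} obtained it, for smooth strictly convex Hamiltonians on the
torus, as the fixed point of a Lax--Oleinik operator in which the coupling is
frozen. Zavidovique \cite{Za} obtained it as a limit of iterated twisted
operators.

The only proof of the random formula that we know in full generality is the
original one. For one inequality, it shows that the value function is a possibly
discontinuous subsolution and applies a comparison principle for systems. For
the other, it differentiates Lipschitz functions along random curves, using the
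Denjoy--Young--Saks theorem and measurable selections of Clarke gradients.
General data are then reached by approximation, and minimizers are the object
of a further argument.

\subsection*{Presentation of the main results}

We need none of these steps. Our proof, like a verification argument, starts
from the solution $\uu$ and not from the value function. Each $u_j$ solves a
scalar equation with source term $(B\uu)_j$, so it satisfies the scalar
Lax--Oleinik inequality along every curve. Adding these inequalities over the
intervals where $\om$ is constant gives, path by path,
\[
\text{action}\;=\;u_{\om(0)}(T,x)\;+\;\text{nonnegative defects}\;+\;M .
\]
The term $M$ collects the jumps and the source terms. Its mean is zero as soon
as the curve is nonanticipating, and only the continuity of $\uu$ is needed to
see this. The defects vanish for the curve that restarts along a scalar
minimizer after each jump. Both inequalities follow at once, together with a
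minimizer. The result is Theorem \ref{main}, which contains
\cite[Theorem 5.7]{DSZ}, existence and uniqueness included.

The ingredients are known. Freezing the coupling and concatenating measurably
selected scalar minimizers are ideas of \cite[Section 6]{DSZ}, where they are
used after the formula has been established. The fixed point argument is that
of \cite{JWY}. The vanishing of the mean of $M$ is a case of the classical
compensation formula for jump processes \cite{Br,Da}. Subtracting a martingale
to make a stochastic problem pathwise is an idea of Davis and Burstein
\cite{DB} and Rogers \cite{Ro}. Our contribution is the observation that these
ingredients suffice.

One point about minimizers requires care. The admissible curves of \cite{DSZ}
are absolutely continuous uniformly in $\om$. We prove the formula for exactly
this class, and we find a minimizer in it when the datum is Lipschitz. For
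general data our minimizer is nonanticipating and has absolutely continuous
paths, but it need not be admissible. This cannot be improved, even under the
local Lipschitz hypothesis of \cite[Theorem 6.1]{DSZ}: see Proposition
\ref{example}. Statements of \cite{DSZ} are quoted from its arXiv version.

Section \ref{prelim} recalls the two general theorems we use. The main theorem
is proved in Sections \ref{systems}--\ref{formula}, and Appendix \ref{app}
proves the standard facts on a single equation on which it relies. Section
\ref{minimal}, on the admissibility of minimizers, is not needed for that proof.

\section{Preliminaries}\label{prelim}

A \emph{curve} is a locally absolutely continuous map from an interval to
$\R^N$. We set $Q_T=[0,T]\times\R^N$. We write $\BUC$ for bounded uniformly
continuous functions and $\|\cdot\|_\infty$ for the supremum norm, taken over
all components. A function $\Theta$ on $\R_+$ is \emph{superlinear} if
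$\Theta(r)/r\to+\infty$ as $r\to+\infty$.

The first tool is Tonelli's compactness and semicontinuity theorem, see
\cite[Theorems 2.12, 2.13 and 3.6]{BGH}.

\begin{theorem}\label{tonelli}
Let $\Theta:\R_+\to\R_+$ be convex, nondecreasing and superlinear, and let
$C>0$. The set $K$ of curves $\zeta:[0,T]\to\R^N$ with $\zeta(0)=0$ and
$\int_0^T\Theta(|\dot\zeta|)\dd s\le C$ is equi--absolutely continuous and
compact for uniform convergence. If $F\ge0$ is continuous on $\R^N\times\R^N$
and convex in its second variable, then
$(x,\zeta)\mapsto\int_0^tF(x+\zeta,\dot\zeta)\dd s$ is lower semicontinuous on
$\R^N\times K$ for each $t\in[0,T]$.
\end{theorem}

The second is a selection theorem, see \cite[Proposition 7.33]{BS}.

\begin{theorem}\label{selection}
Let $X$ be a metric space, $K$ a nonempty compact metric space, and
$J:X\times K\to\R\cup\{+\infty\}$ lower semicontinuous. There is a Borel map
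$\sigma:X\to K$ with $J(x,\sigma(x))=\min_KJ(x,\cdot)$ for every $x\in X$.
\end{theorem}

\section{Weakly coupled systems}\label{systems}

We study the system
\begin{equation}\label{HJS}\tag{HJS}
\partial_t u_i+H_i(x,D_xu_i)+(B\uu)_i=0
\qquad\text{in }(0,+\infty)\times\R^N,\quad i\in\ind,
\end{equation}
under the hypotheses of \cite{DSZ}:
\begin{itemize}
\item[(H1)] $H_i$ is uniformly continuous on $\R^N\times\{|p|\le R\}$ for each
$R>0$;
\item[(H2)] $H_i(x,\cdot)$ is convex for each $x$;
\item[(H3)] $\alpha(|p|)\le H_i(x,p)\le\beta(|p|)$ for some superlinear
$\alpha$ and $\beta$;
\item[(B)] $B=(b_{ij})$ has $b_{ij}\le0$ for $j\ne i$, and its rows sum to zero.
\end{itemize}
Solutions are understood in the viscosity sense. Thus a continuous $\uu$ solves
\eqref{HJS} when each $u_j$ is a viscosity solution of the $j$--th equation,
with $(B\uu)_j$ regarded as a given function of $(t,x)$.

Let $L_i(x,q)=\sup_p\{\langle p,q\rangle-H_i(x,p)\}$. By standard convex
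duality, $L_i$ is continuous, convex in $q$ and bounded on each
$\R^N\times\{|q|\le R\}$, and its Fenchel transform is $H_i$. Moreover
$L_i(x,q)\ge\Theta(|q|)$ for some convex, nondecreasing, superlinear $\Theta$.
We may assume that $\Theta\ge0$. Indeed, adding a constant $c$ to every $L_i$
adds $ct$ to every component of a solution, by (B), and does the same to the
formula \eqref{LO} below.

Fix $T>0$, an index $j$, and functions $g\in\BUC(\R^N)$, $f\in\BUC(Q_T)$. Write
$H=H_j$ and $L=L_j$. For $(t,x)\in Q_T$ set
\begin{equation}\label{scalar}
v(t,x)=\inf_{\xi(0)=x}\Big\{g(\xi(t))+
\int_0^t\big[L(\xi,-\dot\xi)-f(t-s,\xi)\big]\dd s\Big\},
\end{equation}
where $\xi=\xi(s)$ ranges over curves. The following classical facts are proved
in Appendix \ref{app}.

\begin{prop}\label{single}\
\begin{itemize}
\item[(i)] There are a Borel map $\Xi:Q_T\to C([0,T];\R^N)$ and a constant $C$
such that each $\xi=\Xi(t,x)$ is a minimizer for \eqref{scalar} and satisfies
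$\int_0^T\Theta(|\dot\xi|)\dd s\le C$.
\item[(ii)] For every curve $\xi$ and $0\le h\le t\le T$,
\[
v(t,\xi(0))\le v(t-h,\xi(h))+\int_0^h\big[L(\xi,-\dot\xi)-f(t-s,\xi)\big]\dd s,
\]
with equality if $\xi$ is a minimizer for $v(t,\xi(0))$.
\item[(iii)] $v$ is the only function in $\BUC(Q_T)$ that equals $g$ at $t=0$
and solves $\partial_tv+H(x,D_xv)+f=0$ in $(0,T)\times\R^N$.
\end{itemize}
\end{prop}

The system is now solved by a fixed point argument, as in \cite{JWY}.

\begin{prop}\label{existence}
Let $\uu^0\in\BUC(\R^N)^m$. There is exactly one solution $\uu$ of \eqref{HJS}
that equals $\uu^0$ at $t=0$ and belongs to $\BUC(Q_T)^m$ for all $T>0$. Its
component $u_j$ is given by \eqref{scalar} with $L=L_j$, $g=u^0_j$ and
$f=(B\uu)_j$.
\end{prop}

\begin{proof}
For $\vv\in\BUC(Q_T)^m$, define $(\mathcal T\vv)_j$ by \eqref{scalar} with
$L=L_j$, $g=u^0_j$ and $f=(B\vv)_j$. By Proposition \ref{single}(iii),
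$\mathcal T$ maps $\BUC(Q_T)^m$ to itself, and its fixed points are exactly the
solutions in this space with datum $\uu^0$. With $b=\max_i\sum_j|b_{ij}|$,
formula \eqref{scalar} gives
\[
\|(\mathcal T\vv-\mathcal T\ww)(t,\cdot)\|_\infty
\le b\int_0^t\|(\vv-\ww)(s,\cdot)\|_\infty\dd s .
\]
So $\mathcal T$ is a $\frac12$--contraction for the norm
$\sup_t\e^{-2bt}\|\vv(t,\cdot)\|_\infty$, and it has a unique fixed point. By
uniqueness, the solutions obtained for different $T$ are compatible.
\end{proof}

From now on $\uu$ is this solution and $T>0$ is fixed. We denote by $\Xi_j$ the
map of Proposition \ref{single}(i) associated with $u_j$. The \emph{defect} of a
curve $\xi$ on $[a,b]\subset[0,T]$ is
\begin{equation}\label{defect}
\begin{split}
D_j(\xi;a,b)={}&u_j(T-b,\xi(b))-u_j(T-a,\xi(a))\\
&+\int_a^b\big[L_j(\xi,-\dot\xi)-(B\uu)_j(T-s,\xi)\big]\dd s .
\end{split}
\end{equation}
It is additive over adjacent intervals, and it is nonnegative by Proposition
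\ref{single}(ii). When it vanishes we say that $\xi$ is \emph{$j$--calibrated}
on $[a,b]$; the same is then true on every subinterval. Again by Proposition
\ref{single}(ii), the curve $s\mapsto\Xi_j(T-a,y)(s-a)$, which starts from $y$
at time $a$, is $j$--calibrated on $[a,T]$.

\section{Random frame}\label{random}

\subsection{The chain and the random curves}
Let $\Omega$ be the set of right--continuous paths $\om:\R_+\to\ind$ with left
limits. Each path has finitely many jumps in any bounded interval. Let $\F$ be
the $\sigma$--algebra generated by all the evaluations $\om\mapsto\om(s)$, and
$\F_t$ the one generated by those with $s\le t$. We denote by $\PP_i$ the law of
the Markov chain with generator $-B$ started at $i$, and by $\EE_i$ the
expectation. The Markov property reads
$\PP_i(\om(t+h)=j\mid\F_t)=(\e^{-hB})_{\om(t)j}$. Multiplying by $Y_j$ and
summing over $j$, we get
\begin{equation}\label{markov}
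\EE_i\big[Y_{\om(t+h)}\big]=\EE_i\big[(\e^{-hB}Y)_{\om(t)}\big]
\end{equation}
for every bounded $\F_t$--measurable $Y:\Omega\to\R^m$.

\begin{definition}\label{admissible}
A \emph{nonanticipating curve} starting at $x$ is a measurable map
$\gamma:\Omega\to C(\R_+;\R^N)$ such that each $\gamma(\cdot,\om)$ is a curve
with $\gamma(0,\om)=x$, and such that, for all $t\ge0$,
\[
\om_1=\om_2\ \text{on }[0,t]\quad\Longrightarrow\quad
\gamma(\cdot,\om_1)=\gamma(\cdot,\om_2)\ \text{on }[0,t].
\]
It is \emph{admissible} if, in addition, the curves $\gamma(\cdot,\om)$,
$\om\in\Omega$, are equi--absolutely continuous on each bounded interval.
\end{definition}

This is the notion of admissibility of \cite[Definition 4.1]{DSZ}. If $\gamma$
is nonanticipating, then $\gamma(t,\om)=\gamma(t,\om(\cdot\wedge t))$, so
$\gamma(t,\cdot)$ is $\F_t$--measurable. We usually omit $\om$ from the notation.

\subsection{A compensation formula}

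\begin{lemma}\label{compensation}
Let $\varphi:[0,T]\times\Omega\to\R^m$ be bounded and continuous in time, with
$\varphi(s)$ measurable with respect to $\F_s$ for each $s$. Then
\[
M=\sum_{0<s\le T}\big[\varphi_{\om(s)}(s)-\varphi_{\om(s^-)}(s)\big]
+\int_0^T\big(B\varphi(s)\big)_{\om(s)}\dd s
\]
is integrable, and $\EE_iM=0$ for every $i$.
\end{lemma}

\begin{proof}
Let $h=T/n$ and $t_k=kh$. By \eqref{markov},
\[
\EE_i\sum_{k=0}^{n-1}\big[\varphi_{\om(t_{k+1})}(t_k)-\varphi_{\om(t_k)}(t_k)\big]
=\EE_i\sum_{k=0}^{n-1}\big((\e^{-hB}-I)\varphi(t_k)\big)_{\om(t_k)} .
\]
Let $n\to\infty$. Since $\e^{-hB}-I=-hB+O(h^2)$, the sum on the right is
uniformly bounded and converges, for every $\om$, to minus the integral in $M$.
For large $n$ each interval $(t_k,t_{k+1}]$ contains at most one jump of $\om$,
so the sum on the left converges to the sum in $M$. It is dominated by
$2\|\varphi\|_\infty\mathcal N$, where $\mathcal N$ is the number of jumps in
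$(0,T]$. By Fatou's lemma,
\[
\EE_i\mathcal N\le\liminf_n\sum_{k=0}^{n-1}\PP_i\big(\om(t_{k+1})\ne\om(t_k)\big)
\le\liminf_n\,n\max_j\big(1-(\e^{-hB})_{jj}\big)<+\infty .
\]
We conclude by dominated convergence.
\end{proof}

\section{The random Lax--Oleinik formula}\label{formula}

The \emph{action} of a nonanticipating curve $\gamma$ is the random variable
\[
A(\gamma)=u^0_{\om(T)}(\gamma(T))+\int_0^TL_{\om(s)}(\gamma(s),-\dot\gamma(s))\dd s,
\]
with values in $[-\|\uu^0\|_\infty,+\infty]$. The formula of \cite{DSZ} is
\begin{equation}\label{LO}\tag{LO}
\big(\Sg(T)\uu^0\big)_i(x)=\inf\big\{\EE_iA(\gamma)\;:\;
\gamma\text{ admissible, starting at }x\big\},
\end{equation}
with $\Sg(0)\uu^0=\uu^0$.

Set $\tau_0=0$. For $k\ge1$, let $\tau_k$ be the $k$--th jump time of $\om$ if
$\mathcal N\ge k$, and $\tau_k=T$ otherwise. The $\tau_k$ and the
$\om(\tau_k)$ are random variables, and for each $\om$ we have $\tau_k=T$ for
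all large $k$.

\begin{prop}\label{identity}
For every nonanticipating curve $\gamma$ starting at $x$ and every $i$,
\[
\EE_iA(\gamma)=u_i(T,x)+\EE_i\sum_{k\ge0}D_{\om(\tau_k)}(\gamma;\tau_k,\tau_{k+1}).
\]
\end{prop}

\begin{proof}
Let $\varphi(s)=\uu(T-s,\gamma(s))$, which satisfies the assumptions of Lemma
\ref{compensation}, and let $j_k=\om(\tau_k)$. Since $\om=j_k$ on
$[\tau_k,\tau_{k+1})$, definition \eqref{defect} can be written as
\[
\begin{split}
D_{j_k}(\gamma;\tau_k,\tau_{k+1})={}&
\big[\varphi_{j_{k+1}}(\tau_{k+1})-\varphi_{j_k}(\tau_k)\big]
+\int_{\tau_k}^{\tau_{k+1}}L_{\om(s)}(\gamma,-\dot\gamma)\dd s\\
&-\big[\varphi_{j_{k+1}}(\tau_{k+1})-\varphi_{j_k}(\tau_{k+1})\big]
-\int_{\tau_k}^{\tau_{k+1}}\big(B\varphi(s)\big)_{\om(s)}\dd s .
\end{split}
\]
Sum over $k$. The first line telescopes to $A(\gamma)-u_{\om(0)}(T,x)$, and the
second adds up to $-M$. Take expectations and apply Lemma \ref{compensation}.
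\end{proof}

The curve in the next statement is the one constructed in
\cite[Section 6.2]{DSZ}.

\begin{prop}\label{curve}
For each $x$ there is a nonanticipating curve $\eta$ starting at $x$ that is
$\om(\tau_k)$--calibrated on $[\tau_k,\tau_{k+1}]$ for all $\om$ and $k$. The
stopped curves $\eta_n(s)=\eta(s\wedge\tau_n)$ are admissible.
\end{prop}

\begin{proof}
Set $\eta(0)=x$, then inductively
\[
\eta(s)=\Xi_{\om(\tau_k)}\big(T-\tau_k,\eta(\tau_k)\big)(s-\tau_k)
\qquad\text{for }\tau_k\le s\le\tau_{k+1},
\]
and finally $\eta(s)=\eta(T)$ for $s\ge T$. For each $\om$ this is a finite
concatenation of calibrated curves. The $\Xi_j$ are Borel and evaluation of a
path at a time is jointly continuous. By induction on $n$, each $\eta_n(s)$ is
therefore measurable, and so is its limit $\eta(s)$. Hence $\eta_n$ and $\eta$
are measurable as maps into $C(\R_+;\R^N)$. They are nonanticipating, because
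the curve started at time $\tau_k$ depends only on the restriction of $\om$ to
$[0,\tau_k]$, and it is followed until the next jump occurs. Finally,
Proposition \ref{single}(i) gives
$\int_0^T\Theta(|\dot\eta_n|)\dd s\le nC+T\Theta(0)$ for all $\om$, so $\eta_n$
is admissible by Theorem \ref{tonelli}.
\end{proof}

\begin{theorem}\label{main}
Assume {\rm(H1)--(H3)} and {\rm(B)}, and let $\uu^0\in\BUC(\R^N)^m$. Then
$(t,x)\mapsto\Sg(t)\uu^0(x)$ is the unique solution of \eqref{HJS} that equals
$\uu^0$ at $t=0$ and belongs to $\BUC(Q_T)^m$ for all $T>0$.

Moreover, the infimum in \eqref{LO} does not change if it is taken over all
nonanticipating curves starting at $x$. It is then attained by $\eta$, for all
$i$ simultaneously.
\end{theorem}

\begin{proof}
Defects are nonnegative, so Proposition \ref{identity} gives
$\EE_iA(\gamma)\ge u_i(T,x)$ for every nonanticipating $\gamma$ starting at $x$,
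with equality for $\gamma=\eta$. The admissible curves $\eta_n$ satisfy
$A(\eta_n)=A(\eta)$ as soon as $\tau_n=T$. Since $L_j\ge0$, they also satisfy
\[
-\|\uu^0\|_\infty\le A(\eta_n)\le
A(\eta)+2\|\uu^0\|_\infty+T\max_j\|L_j(\cdot,0)\|_\infty .
\]
By dominated convergence, $\EE_iA(\eta_n)\to u_i(T,x)$. Thus
$\Sg(T)\uu^0=\uu(T,\cdot)$ for every $T>0$, and Proposition \ref{existence}
completes the proof.
\end{proof}

\begin{cor}\label{semigroup}
The operators $\Sg(t)$ form a semigroup on $\BUC(\R^N)^m$, and they are
nonexpansive for $\|\cdot\|_\infty$.
\end{cor}

\begin{proof}
The function $\uu(h+\cdot,\cdot)$ is the solution with datum $\uu(h,\cdot)$,
whence $\Sg(t+h)=\Sg(t)\Sg(h)$. Nonexpansiveness is read off \eqref{LO}.
\end{proof}

\section{Admissibility of minimal curves}\label{minimal}

\subsection{Lipschitz data}

\begin{theorem}\label{lipschitz}
If $\uu^0$ is bounded and Lipschitz, then $\uu$ is Lipschitz in $Q_T$, and the
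paths of $\eta$ have a common Lipschitz constant. In particular, the infimum in
\eqref{LO} is attained by an admissible curve.
\end{theorem}

\begin{proof}
Below, $C$ denotes various constants depending only on $T$ and the data. For
each $\kappa$ there is $C_\kappa$ with $L_j(x,q)\ge\kappa|q|-C_\kappa$. Take for
$\kappa$ a Lipschitz constant of $\uu^0$. Then \eqref{scalar} gives
$u_j(h,x)\ge u^0_j(x)-Ch$ for $h\le T$, and the constant curve gives
$u_j(h,x)\le u^0_j(x)+Ch$. By Corollary \ref{semigroup},
\[
\|\uu(t+h,\cdot)-\uu(t,\cdot)\|_\infty\le Ch\qquad\text{for }t,h\in[0,T].
\]
If $h=|x-y|\le T$, Proposition \ref{single}(ii), applied in $Q_{2T}$ to the
segment from $x$ to $y$, gives $u_j(t+h,x)\le u_j(t,y)+Ch$. So $\uu$ is
Lipschitz in $Q_T$, say with constant $\kappa'$.

On any interval $[a,b]\subset[\tau_k,\tau_{k+1}]$, calibration now yields
\[
\begin{split}
(\kappa'+1)|\eta(b)-\eta(a)|-C(b-a)&\le\int_a^bL_{\om(\tau_k)}(\eta,-\dot\eta)\dd s\\
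&\le\kappa'|\eta(b)-\eta(a)|+C(b-a).
\end{split}
\]
Hence $|\dot\eta|\le2C$ almost everywhere, for every $\om$.
\end{proof}

\subsection{An example without admissible minimizers}

Theorem 6.1 of \cite{DSZ} asserts that an admissible minimizer exists whenever
$\uu$ is locally Lipschitz in $(0,T]\times\R^N$. Its proof concatenates
equi--absolutely continuous pieces. The number of pieces is unbounded in $\om$,
however, so the result is only known to be nonanticipating. Theorem \ref{main}
gives that conclusion without the Lipschitz hypothesis. We now show that
admissibility can really fail.

Let $N=1$, $m=2$, $b_{11}=b_{22}=1$ and $b_{12}=b_{21}=-1$. Let $H_1=H_2$ be the
Fenchel transform of
\[
L(q)=1+\int_0^{|q|}\log\log(\e+r)\dd r .
\]
The function $L$ is even, convex and superlinear, so (H1)--(H3) hold and
$L_1=L_2=L$. We take $\uu^0=(g,-g)$, where $g$ is a function of van der Waerden
type \cite{vdW}:
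\[
g(x)=\sum_{k\ge0}4^{-k}\operatorname{dist}(16^kx,\mathbb Z).
\]
Then $0\le g\le1$, and
\begin{equation}\label{holder}
|g(x)-g(y)|\le\sum_{k\ge0}\min\{4^k|x-y|,4^{-k}\}\le3|x-y|^{1/2}.
\end{equation}
Moreover, if $\rho=16^{-k}/4$, then for each $x$
\begin{equation}\label{rough}
|g(y)-g(x)|\ge\sqrt\rho/3\qquad\text{for some }y\in\{x-\rho,x+\rho\}.
\end{equation}
Indeed, choose $y$ so that the $k$--th term of the series is affine between $x$
and $y$. That term changes by $4^k\rho=\sqrt\rho/2$. The earlier terms together
change by at most a third of this, and the later ones are $\rho$--periodic.

\begin{prop}\label{example}
For these data, $\uu$ is locally Lipschitz in $(0,+\infty)\times\R$. Yet for
$T=1$, and any $x$ and $i$, no admissible curve attains the infimum in
\eqref{LO}.
\end{prop}

\begin{proof}
We have $L''(q)=1/\big((\e+|q|)\log(\e+|q|)\big)\le1/2$. For $q\ge0$ this gives
$L'(q)^2=2\int_0^qL'L''\le L(q)\le L(q)^2$, so $\log L$ is $1$--Lipschitz.
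Adding $(1-s/t)z$ to the curves in \eqref{LO}, we obtain
\[
u_i(t,x+z)+1\le\e^{|z|/t}\big(u_i(t,x)+1\big).
\]
So $\uu(t,\cdot)$ is Lipschitz for each $t>0$. The first assertion follows from
Corollary \ref{semigroup} and Theorem \ref{lipschitz}.

Let $\gamma$ be a nonanticipating minimizer for $u_i(1,x)$. We show that the
length of $\gamma$ on $[0,1]$ is unbounded in $\om$, which excludes
admissibility. Let $\rho=16^{-k}/4$ with $k$ large, and $n=\rho^{-2}$. Consider
the disjoint intervals
\[
I_l=\big[1-4^{-l},\,1-\tfrac12\,4^{-l}\big],\qquad2n\le l<4n .
\]
With positive $\PP_i$--probability, $\om=1$ on each $I_l$ with $l$ odd and
$\om=2$ on each $I_l$ with $l$ even. By Proposition \ref{identity}, we can fix
such an $\om$ for which all the defects of $\gamma$ vanish. For $n\le r<2n$, we
claim that the length $\Lambda$ of $\gamma$ on $[1-4^{-2r},1-4^{-2r-2}]$ is at
least $\rho/1000$. The total length is then at least $1/(1000\rho)$, as desired.

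Suppose that $\Lambda<\rho/1000$, and let $z_0=\gamma(1-4^{-2r})$. By
\eqref{rough}, there are $y$ and $j$ with $|y-z_0|=\rho$ and
$u^0_j(y)\le u^0_j(z_0)-\sqrt\rho/3$. Let $[1-t,1-t/2]$ be the one of
$I_{2r}$, $I_{2r+1}$ on which $\om=j$, and put $z=\gamma(1-t)$. Then
$|z-z_0|\le\Lambda$ and $|y-z|\le2\rho$. Using $\Xi_j$, extend the restriction of
$\gamma$ to this interval to a $j$--calibrated curve $\xi$ on $[1-t,1]$, and put
$w=\xi(1)$. Segments issued from $z$ have nonnegative defect. So, with
$F=\sup_{Q_1}\max_j|(B\uu)_j|$,
\begin{equation}\label{almost}
u^0_j(w)+\int_{1-t}^1L(\dot\xi)\dd s\le u^0_j(y')+tL\Big(\frac{y'-z}t\Big)+2Ft
\qquad\text{for all }y'\in\R .
\end{equation}

First take $y'=y$. As $4^{-4n}\le t\le4^{-2n}\le\rho$, the last two terms in
\eqref{almost} are at most
\[
(1+2F)\rho+2\rho\log\log(\e+4^{4n})=O\big(\rho\log(1/\rho)\big).
\]
For large $k$ we get $u^0_j(w)\le u^0_j(z_0)-\sqrt\rho/4$, and \eqref{holder}
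gives $|w-z_0|\ge\rho/144$. Therefore $d=|w-z|\ge\rho/200\ge4\Lambda$.

Next take $y'=w$, and set $V=d/t$. Oriented from $z$ to $w$, the mean velocity of
$\xi$ is $V$ on $[1-t,1]$, and it is at most $2\Lambda/t\le V/2$ on the first half
of this interval. Jensen's inequality on each half, the convexity of $L$ and
\eqref{almost} give
\[
2F\ge\tfrac12L(V/2)+\tfrac12L(3V/2)-L(V)\ge\tfrac18V^2L''(3V/2).
\]
The right side tends to $+\infty$ with $V$, and $V\ge4^{2n}\rho/200$. This is a
contradiction for large $k$, uniformly in $r$ and $\om$.
\end{proof}

\appendix

\section{The single equation}\label{app}

We prove Proposition \ref{single}. The arguments are the standard ones of the
calculus of variations and of the theory of viscosity solutions, see
\cite{BGH,Ba}.

\begin{proof}[Proof of {\rm(i)}]
A curve that does at least as well as the constant one in \eqref{scalar}
satisfies
\[
\int_0^t\Theta(|\dot\xi|)\dd s\le
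C_0:=2\|g\|_\infty+2T\|f\|_\infty+T\|L(\cdot,0)\|_\infty .
\]
Continued by a constant after time $t$, it has the form $x+\zeta$, with $\zeta$ in
the compact set $K$ of Theorem \ref{tonelli} for $C=C_0+T\Theta(0)$. The
functional in \eqref{scalar}, evaluated at $x+\zeta$, is lower semicontinuous in
$(t,x,\zeta)\in Q_T\times K$. Indeed, the terms containing $g$ and $f$ are
continuous. For the term containing $L\ge0$, apply Theorem \ref{tonelli} on
$[0,t']$ and let $t'$ increase to $t$. Now set $\Xi(t,x)=x+\sigma(t,x)$, with
$\sigma$ given by Theorem \ref{selection}.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
To get the inequality, follow $\xi$ on $[0,h]$ and then a minimizer for
$v(t-h,\xi(h))$. If $\xi$ is a minimizer, then $\xi(h+\cdot)$ is a competitor for
$v(t-h,\xi(h))$, which gives the reverse inequality.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
\emph{Uniform continuity.} Clearly $v$ is bounded and $v(0,\cdot)=g$. Let $\nu$ be
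a nondecreasing modulus of continuity for $g$, $f$ and all the curves in $K$.
Using $\Xi(t,x)$ as a competitor for $v(t-h,x)$, we find
\[
v(t-h,x)\le v(t,x)+\mu(h),\qquad\mu(h):=\nu(\nu(h))+T\nu(h)+h\|f\|_\infty .
\]
Let $|t-t'|+|x-y|\le h$, and $C_1=\|f\|_\infty+\sup_{\R^N\times\{|q|\le1\}}L$. If
$t'\ge h$, then (ii) along a segment gives $v(t',y)\le v(t'-h,x)+C_1h$. If
$t'<h$, the constant curve gives $v(t',y)\le v(0,x)+\nu(h)+C_1h$. In both cases
$v(t',y)\le v(t,x)+\mu(2h)+\nu(h)+C_1h$.

\emph{The equation.} Let $0<t<T$, and let $\phi$ be of class $C^1$ near $(t,x)$.
If $v-\phi$ has a local maximum there, apply (ii) to $\xi(s)=x-sq$, divide by $h$
and let $h\to0$. We get
$\partial_t\phi+\langle D_x\phi,q\rangle-L(x,q)+f\le0$ at $(t,x)$. The supremum
over $q$ is the subsolution inequality. If $v-\phi$ has a local minimum, take
$\xi=\Xi(t,x)$. For small $h$, the equality in (ii) and the Fenchel inequality give
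\[
\begin{split}
\int_0^h\big[L(\xi,-\dot\xi)-f\big]\dd s&\le\phi(t,x)-\phi(t-h,\xi(h))\\
&\le\int_0^h\big[\partial_t\phi+H(\xi,D_x\phi)+L(\xi,-\dot\xi)\big]\dd s,
\end{split}
\]
where $f$ and the derivatives of $\phi$ are evaluated at $(t-s,\xi(s))$.
Cancelling $L$, dividing by $h$ and letting $h\to0$ gives the supersolution
inequality.

\emph{Uniqueness.} Let $v,w\in\BUC(Q_T)$ be any two solutions with the same datum,
and suppose that $v>w$ somewhere. On $([0,T)\times\R^N)^2$ consider
\[
v(t,x)-w(s,y)-\frac{|t-s|^2}{2\delta}-\frac{|x-y|^2}{2\eps}
-\frac\lambda{T-t}-\frac\lambda{T-s}-\eps\sqrt{1+|y|^2}.
\]
For suitable fixed $\lambda,\theta>0$ and all small $\eps\le\delta$, this function
has a maximum, which is at least $\theta$. At a maximum point,
$|t-s|\le C\sqrt\delta$, $|x-y|\le C\sqrt\eps$ and $v(t,x)-w(s,y)\ge\theta$. By
uniform continuity, $t,s>0$ if $\delta$ is small. With $p=(x-y)/\eps$ and some
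$p'$ such that $|p'-p|\le\eps$, the viscosity inequalities give
\[
\frac{t-s}\delta+\frac\lambda{T^2}+H(x,p)+f(t,x)\le0\le
\frac{t-s}\delta-\frac\lambda{T^2}+H(y,p')+f(s,y).
\]
By the first inequality and (H3), $|p|$ is bounded independently of $\eps$ when
$\delta$ is fixed. So (H1) gives $H(y,p')-H(x,p)\to0$ as $\eps\to0$. Subtracting,
we obtain $2\lambda/T^2\le\nu(2C\sqrt\delta)$, which is false for small $\delta$.
Hence $v\le w$, and $v=w$ by symmetry.
\end{proof}

\end{document}
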